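\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\Hom{\mathrm{Hom}}
\def\hom{\mathrm{hom}}
\def\Pair{\mathrm{Pair}}
\def\id{\mathrm{id}}
\def\ev{\mathrm{ev}}
\def\coev{\mathrm{coev}}
\def\ra{\triangleright}
\def\HM{{}^{H}\mathscr{M}}
\def\HFM{{}^{H_F}\mathscr{M}}
\def\Bim{{}^{H}{}_{A}\mathscr{M}_{A}}
\def\BimF{{}^{H_F}{}_{A_F}\mathscr{M}_{A_F}}
\def\Sym{{}^{H}{}_{A}\mathscr{M}^{\mathrm{sym}}_{A}}
\def\SymF{{}^{H_F}{}_{A_F}\mathscr{M}^{\mathrm{sym}}_{A_F}}

\title{\Large Symmetric bimodules in quasi-Hopf representation categories:\\[2mm]
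A short proof of the braided closed structure and its twist invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barnes, Schenkel and Szabo proved that the bimodules over an algebra in a
quasi-Hopf representation category form a closed monoidal category, that in the
braided commutative case the symmetric bimodules form a braided closed monoidal
subcategory, and that cochain twists preserve all of this. We give a short proof
of their theorem, over any commutative ring and with their explicit structure
maps. Its main step is the observation that six conditions on a bilinear map are
the edges of one cycle of equalities, so that any five imply the sixth. Closure
under tensor products, closure under internal homomorphisms and descent of the
braiding are all read off from this cycle.
\end{abstract}

\paragraph*{Keywords:} quasi-Hopf algebras, local modules, closed categories, cochain twists
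\paragraph*{MSC 2020:} 16T05, 18D15, 18M15

\tableofcontents

\section{Introduction and summary}

The purpose of this paper is to simplify the proof of the theorem on which the
approach of Barnes, Schenkel and Szabo to nonassociative differential geometry
\cite{BSS1,BSS2} is built. We first recall what the theorem says and which routes
to it are known.

\subsection{\label{subsec:statement}Bimodules in nonassociative geometry}

Twisting a function algebra by a cochain usually destroys both commutativity and
associativity. The two properties survive in a weak form, inside the category
$\HM$ of modules over a quasi-Hopf algebra $H$. Vector bundles then become
bimodules in $\HM$. Fields such as metrics need not be $H$-invariant, so they are
modelled by internal homomorphisms rather than by morphisms.

Let $H$ be a quasi-Hopf algebra over a commutative ring $k$ and let $A$ be an
algebra in $\HM$. No finiteness or flatness is assumed. The main result of
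\cite{BSS1} has three parts.
\begin{itemize}
\item[(I)] The category $\Bim$ of $A$-bimodules in $\HM$ is closed monoidal for
$\otimes_A$. Its internal hom-object $\hom_A(V,W)$ is the submodule of weakly
right $A$-linear maps in $\Hom_k(V,W)$, with the adjoint $H$-action
\cite[Theorems 2.10 and 4.10]{BSS1}.
\item[(II)] If $H$ is quasitriangular and $A$ is braided commutative, then the
full subcategory $\Sym$ of symmetric bimodules is stable under $\otimes_A$ and
$\hom_A$, and the $R$-matrix makes it a braided closed monoidal category
\cite[Lemma 5.18 and Theorem 5.19]{BSS1}.
\item[(III)] Each cochain twist $F$ gives an equivalence $\Bim\simeq\BimF$ of
closed monoidal categories, whose comparison maps on tensor products and on
internal homomorphisms are given by the action of $F^{-1}$. In the situation of
(II) it restricts to a braided equivalence $\Sym\simeq\SymF$
\cite[Theorems 4.13 and 5.21]{BSS1}.
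\end{itemize}

\subsection{Earlier approaches}

The proof in \cite{BSS1} deliberately works with elements and writes out the
associators, since its authors need such formulas in later computations. A shorter
route can be assembled from general results. Sak\'alo\v{s} \cite{Sakalos} showed
that $\HM$ is closed, with the unit and counit used below; see also \cite{KS}.
(Mere existence of internal homomorphisms requires no antipode, see e.g.\
\cite[Lemma 1.5]{Saracco}, but that argument does not identify them with
$\Hom_k(V,W)$.) Symmetric bimodules are the dyslectic, or local, modules of
Pareigis \cite{Pareigis}, who proved that they are stable under $\otimes_A$ and
that the braiding descends to them. Internal homomorphisms of bimodules and of
local modules in general closed categories are treated by Shimizu and Yadav
\cite{SY} and by Demirdilek \cite{Demirdilek}. Drinfeld's twisting equivalence
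\cite{Drinfeld} can then be applied to these constructions.

That route removes the associators. It still obtains (II) from three different
results, concerning $\otimes_A$, $\hom_A$ and the braiding, and it leaves the
comparison maps in (III) to be identified.

\subsection{Overview}

We replace those three results by one observation. For ordinary bimodules $V,W,X$
and a bilinear map $m:V\times W\to X$, consider the closed chain
\begin{equation}\label{eqn:chain}
a\,m(v,w)=m(av,w)=m(va,w)=m(v,aw)=m(v,wa)=m(v,w)\,a=a\,m(v,w)~.
\end{equation}
Three links say that $m$ is compatible with the actions, in which case we call it
a \emph{pairing}. The other three say that $V$, $W$ and $X$ are symmetric as far as
$m$ can detect. Because the chain is closed, any five links imply the sixth. The
chain remains closed in a braided category (Lemma~\ref{lem:cycle}). Leaving out the
link for $X$ shows that tensor products are symmetric. Leaving out the link for
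$V$ shows that internal hom-objects are symmetric. Two diagonals of the cycle,
and then the omission of the link $m(va,w)=m(v,aw)$, give the braiding.

Pairings also organize the rest of the proof. Both $\otimes_A$ and $\hom_A$
represent them and twisting is a bijection on them, which gives (III) for both
functors at once. We need no endomorphism algebras, no internal composition and
no bimodule structure on the whole of $\Hom_k(V,W)$. The antipode enters in
Section~\ref{sec:HM} only, where one rearrangement of the pentagon gives both
triangle identities.

The theorem is not new, and neither are most of the tools. Section~\ref{sec:HM}
is Drinfeld's argument for dual modules \cite{Drinfeld}, arranged so that it needs
no dual bases. The constructions in Section~\ref{sec:bimodules} are the usual
ones, and describing them by multilinear maps is the viewpoint of multicategories
\cite{Hermida}. Following \eqref{eqn:chain} from left to right is the familiar
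proof that $V\otimes_A W$ is symmetric. What we contribute is its formulation as a
five-out-of-six principle, which we have not seen elsewhere, and the derivation of
all of (II) from it.

We quote two pieces of background, both stated where they are used. One is
Drinfeld's construction of the (braided) monoidal category $\HM$ and of the
twisted quasi-Hopf algebra $H_F$, which \cite{BSS1} also takes as given. The other
is Mac Lane's coherence theorem. No result on bimodules or internal homomorphisms
is assumed.

\subsection{Outline}

Section~\ref{sec:HM} treats the closed structure of $\HM$ and the effect of a
twist on bilinear maps. Section~\ref{sec:bimodules} proves (I) and the unbraided
part of (III), as Theorems~\ref{theo:closed} and~\ref{theo:twist}.
Section~\ref{sec:braiding} proves (II) and the rest of (III), as
Theorems~\ref{theo:braided} and~\ref{theo:braidedtwist}. It ends by recovering the
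laws for tensor products of internal homomorphisms.

\section{\label{sec:HM}Quasi-Hopf algebras and representation categories}

In this section we identify the internal homomorphisms of $\HM$ and compare them
with those of $\HFM$. Undecorated tensor products are over $k$, and composition
of maps is written as juxtaposition.

\subsection{Quasi-Hopf algebras}

Subscripts on an element of $H^{\otimes n}$ list the positions in which its legs
act, and a pair of digits means that $\Delta$ has been applied to that leg. For
example $\phi_{1,23,4}=(\id\otimes\Delta\otimes\id)(\phi)$ and
$\phi_{2,3,4}=1\otimes\phi$.

A \emph{quasi-Hopf algebra} is an associative unital $k$-algebra $H$ with algebra
maps $\Delta:H\to H\otimes H$ and $\epsilon:H\to k$, an anti-automorphism $S$,
elements $\alpha,\beta\in H$, and an element
$\phi=\phi^{(1)}\otimes\phi^{(2)}\otimes\phi^{(3)}$ of $H^{\otimes3}$ with inverse
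$\phi^{(-1)}\otimes\phi^{(-2)}\otimes\phi^{(-3)}$. Here $\epsilon$ is a counit for
$\Delta$, applying it to any leg of $\phi$ gives $1\otimes 1$, and for all $h\in H$
\begin{gather}
(\id\otimes\Delta)\Delta(h)\,\phi=\phi\,(\Delta\otimes\id)\Delta(h)~,
\label{eqn:coass}\\
\phi_{1,2,34}\,\phi_{12,3,4}=\phi_{2,3,4}\,\phi_{1,23,4}\,\phi_{1,2,3}~,
\label{eqn:pentagon}\\
S(h_{(1)})\,\alpha\,h_{(2)}=\epsilon(h)\,\alpha~,\qquad
h_{(1)}\,\beta\,S(h_{(2)})=\epsilon(h)\,\beta~,\label{eqn:antipode}\\
\phi^{(1)}\,\beta\,S(\phi^{(2)})\,\alpha\,\phi^{(3)}=1=
S(\phi^{(-1)})\,\alpha\,\phi^{(-2)}\,\beta\,S(\phi^{(-3)})~.\label{eqn:zigzag}
\end{gather}
Left $H$-modules, with action written $\ra$, form a monoidal category $\HM$
\cite{Drinfeld}. The action on $V\otimes W$ is through $\Delta$, the unit object
is $k$, and the associator $\Phi$ is the action of $\phi$.

\subsection{Internal homomorphisms}

For $H$-modules $V$ and $W$, the algebra $H\otimes H$ acts on $\Hom_k(V,W)$ by
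\[
\big((g\otimes h)L\big)(v)=g\ra L\big(S(h)\ra v\big)~.
\]
Thus $\Hom_k(V,W)$ has two legs, just as a tensor product does. We label them
$(W,V^*)$, where $V^*$ is only a name for the source leg. Restricting along
$\Delta$ gives the $H$-module $\hom(V,W)$ with the adjoint action. Iterated
expressions have more legs: those of $\hom(V,X\otimes V)$ are $(X,V,V^*)$, and
those of $\hom(V,W)\otimes V$ are $(W,V^*,V)$. On both of these modules $h$ acts by
$(\Delta\otimes\id)\Delta(h)$.

Consider the $k$-linear maps
\begin{align*}
b&:X\longrightarrow\hom(V,X\otimes V)~, & b(x)(v)&=x\otimes(\beta\ra v)~,\\
c&:\hom(V,W)\otimes V\longrightarrow W~, & c(L\otimes v)&=L(\alpha\ra v)~.
\end{align*}
The first creates two legs and the second removes two. They are natural for all
$k$-linear maps in $X$ and $W$, so they commute with the actions on the other
legs. The identities \eqref{eqn:antipode} become the \emph{absorption rule}
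\begin{equation}\label{eqn:absorb}
\big(1\otimes\Delta(h)\big)\,b=\epsilon(h)\,b~,\qquad
c\,\big(1\otimes\Delta(h)\big)=\epsilon(h)\,c~.
\end{equation}
In particular, a factor $\phi^{\pm1}$ next to $b$ or $c$ may be deleted if one of
its legs is spread by $\Delta$ over the two legs being created or removed. Put
$\coev=\phi^{-1}\,b$ and $\ev=c\,\phi$, that is,
\begin{equation}\label{eqn:ev}
\begin{aligned}
\coev(x)(v)&=\big(\phi^{(-1)}\ra x\big)\otimes
\big(\phi^{(-2)}\,\beta\,S(\phi^{(-3)})\ra v\big)~,\\
\ev(L\otimes v)&=\phi^{(1)}\ra L\big(S(\phi^{(2)})\,\alpha\,\phi^{(3)}\ra v\big)~.
\end{aligned}
\end{equation}

\begin{propo}\label{propo:HM}
The category $\HM$ is closed. The assignment $g\mapsto\ev\,(g\otimes\id)$ is a
natural bijection $\Hom_H(X,\hom(V,W))\to\Hom_H(X\otimes V,W)$, and its inverse,
called currying, is $m\mapsto\hom(\id,m)\,\coev$.
\end{propo}
\begin{proof}
By \eqref{eqn:coass} and \eqref{eqn:absorb} the maps $\coev$ and $\ev$ are
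$H$-linear, and they are visibly natural. It remains to check the two triangle
identities. Write \eqref{eqn:pentagon} as
\[
T:=\phi_{12,3,4}\,\phi_{1,2,3}^{-1}
=\phi_{1,2,34}^{-1}\;\phi_{2,3,4}\;\phi_{1,23,4}~,
\]
and let superscripts on $b$ and $c$ name the legs created or removed. The two
triangles pass through modules with legs $(X,V,V^*,V)$ and $(W,V^*,V,V^*)$
respectively. In each case the outer two factors of $T^{\pm1}$ are absorbed:
\begin{align*}
\ev\,(\coev\otimes\id)&=c^{34}\,T\,b^{23}=c^{34}\,\phi_{2,3,4}\,b^{23}~,\\
\hom(\id,\ev)\,\coev&=c^{23}\,T^{-1}\,b^{34}=c^{23}\,\phi_{2,3,4}^{-1}\,b^{34}~.
\end{align*}
The first map acts on the second factor of $X\otimes V$ by the left-hand side of
\eqref{eqn:zigzag}. The second precomposes $L\in\hom(V,W)$ with the action of the
right-hand side of \eqref{eqn:zigzag}. Hence both are identities.
\end{proof}

\subsection{Cochain twisting}

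A \emph{cochain twist} is an invertible $F\in H\otimes H$ with
$(\epsilon\otimes\id)(F)=1=(\id\otimes\epsilon)(F)$. It defines a quasi-Hopf
algebra $H_F$ \cite{Drinfeld}, see also \cite[Chapter XV]{Kassel}. The algebra
structure, $\epsilon$ and $S$ are unchanged, while $\Delta_F=F\,\Delta(\cdot)\,F^{-1}$,
$\alpha_F=S(F^{(-1)})\,\alpha\,F^{(-2)}$, $\beta_F=F^{(1)}\,\beta\,S(F^{(2)})$, and
$\phi_F$ is determined by
\begin{equation}\label{eqn:phiF}
F^{-1}_{1,23}\,F^{-1}_{2,3}\,\phi_F=\phi\,F^{-1}_{12,3}\,F^{-1}_{1,2}~.
\end{equation}
The categories $\HM$ and $\HFM$ have the same objects and morphisms. We mark the
closed monoidal structure of the second by a label $F$. Since
$F^{-1}\Delta_F(h)=\Delta(h)F^{-1}$, the action of $F^{-1}$ on two legs gives
natural $H$-linear isomorphisms
\begin{equation}\label{eqn:comparison}
\varphi:V\otimes_F W\longrightarrow V\otimes W~,\qquad
\gamma:\hom_F(V,W)\longrightarrow\hom(V,W)~.
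\end{equation}
Therefore $m\mapsto m^\star:=m\,\varphi$ is a natural bijection from morphisms
$V\otimes W\to X$ to morphisms $V\otimes_F W\to X$.

\begin{lem}\label{lem:star}
\begin{itemize}
\item[(i)] An identity $m\,(n\otimes\id)=p\,(\id\otimes q)\,\Phi$ holds in $\HM$ if
and only if $m^\star(n^\star\otimes\id)=p^\star(\id\otimes q^\star)\,\Phi^F$ holds in
$\HFM$.
\item[(ii)] If $v$ or $w$ is $H$-invariant, then $m^\star(v\otimes w)=m(v\otimes w)$.
\item[(iii)] The evaluations are related by $\ev^F=\ev^\star\,(\gamma\otimes\id)$.
\end{itemize}
\end{lem}
\begin{proof}
By $H$-linearity of $n,q$ and by \eqref{eqn:phiF}, the second identity in (i) is
the first one precomposed with the invertible operator
$F^{-1}_{12,3}\,F^{-1}_{1,2}$. Item (ii) is counitality of $F$. For (iii), the
formula for $\alpha_F$ says that $c^F=c\,F_{2,3}^{-1}$, and absorption gives
$c=c\,F_{1,23}^{-1}$. Thus
\[
\ev^F=c\,F^{-1}_{1,23}\,F^{-1}_{2,3}\,\phi_F
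=c\,\phi\,F^{-1}_{12,3}\,F^{-1}_{1,2}=\ev^\star\,(\gamma\otimes\id)~.\qedhere
\]
\end{proof}

\section{\label{sec:bimodules}Algebras and bimodules}

In this section we show that pairings of bimodules are represented by $\otimes_A$
in their last variable and by $\hom_A$ in their first. The closed structure and
its twist invariance both follow.

\subsection{Bimodules and pairings}

Mac Lane's coherence theorem \cite[Section VII.2]{MacLane} states that in a
monoidal category any two formal composites of associators, unitors and their
inverses between two bracketings of the same word are equal. From now on we leave
these isomorphisms implicit.

We also use the sign $\doteq$ for equations between morphisms of $\HM$ written with
placeholders, each of which occurs once, and in the same order, on both sides. For
instance $m(va,w)\doteq m(v,aw)$ means $m\,(r\otimes\id)=m\,(\id\otimes l)\,\Phi$.
It is not an equation between elements. By coherence and naturality of $\Phi$,
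such equations may be substituted into one another.

An \emph{algebra} $A$ in $\HM$ has morphisms $\mu:A\otimes A\to A$ and
$\eta:k\to A$ with $(aa')a''\doteq a(a'a'')$ and $1a\doteq a\doteq a1$. A
\emph{bimodule} $V$ has morphisms $l_V:A\otimes V\to V$ and $r_V:V\otimes A\to V$
with
\[
(aa')v\doteq a(a'v)~,\qquad (av)a'\doteq a(va')~,\qquad (va)a'\doteq v(aa')~,
\qquad 1v\doteq v\doteq v1~.
\]
Bimodules and the $H$-linear maps preserving both actions form the category
$\Bim$, whose morphism sets we denote by $\Hom$ without a subscript.

\begin{defi}
Let $V,W,X$ be bimodules. A morphism $m:V\otimes W\to X$ of $\HM$ is a
\emph{pairing} if
\begin{align}
m(av,w)&\doteq a\,m(v,w)~,\tag{P1}\label{P1}\\
m(va,w)&\doteq m(v,aw)~,\tag{P2}\label{P2}\\
m(v,wa)&\doteq m(v,w)\,a~.\tag{P3}\label{P3}
\end{align}
The set of pairings is denoted by $\Pair(V,W;X)$.
\end{defi}

\subsection{Monoidal structure}

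A tensor product over $k$ of bimodules is a bimodule under the two outermost
actions. The map
\[
\delta=r_V\otimes\id-\id\otimes l_V:V\otimes A\otimes W\longrightarrow V\otimes W
\]
preserves these actions, because left and right actions commute. Since $\otimes$
is right exact, its cokernel $\pi:V\otimes W\to V\otimes_A W$ is a bimodule,
functorial in $V$ and $W$. Conditions \eqref{P1} and \eqref{P3} say that $m$ is a
bimodule morphism, and \eqref{P2} says that $m\,\delta=0$. So composition with
$\pi$ gives a natural bijection
\begin{equation}\label{eqn:tensor}
\Hom(V\otimes_A W,X)\simeq\Pair(V,W;X)~.
\end{equation}

By right exactness again, both bracketings of $V\otimes_A W\otimes_A X$ are the
quotient of $V\otimes W\otimes X$ by the images of $\delta\otimes\id$ and
$\id\otimes\delta$. Hence $\Phi$ induces an associator. The pairings $l_V$ and $r_V$
induce unitors $A\otimes_A V\to V$ and $V\otimes_A A\to V$, with inverses
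$v\mapsto\pi(1\otimes v)$ and $v\mapsto\pi(v\otimes1)$. The axioms can be tested
after precomposition with the surjections from tensor products over $k$. There the
pentagon is that of $\HM$, and the triangle is \eqref{P2} for $\pi$. This proves

\begin{propo}
The category $\Bim$ is monoidal, with product $\otimes_A$ and unit object $A$.
\end{propo}

\subsection{Internal homomorphisms}

Let $V,W$ be bimodules. Currying $\ev(L,va)$ and $\ev(L,v)\,a$ gives two morphisms
$\hom(V,W)\to\hom(V\otimes A,W)$. As in \cite{BSS1}, their equalizer is the
$H$-submodule $E=\hom_A(V,W)$ of \emph{weakly right $A$-linear maps}. By
Proposition~\ref{propo:HM}, a morphism $g:Y\to\hom(V,W)$ lands in $E$ exactly when
$\ev\,(g\otimes\id)$ satisfies \eqref{P3}. For every $H$-module $Y$ we therefore
have a bijection
\begin{equation}\label{eqn:E}
\Hom_H(Y,E)\simeq\big\{m\in\Hom_H(Y\otimes V,W):\ m\text{ satisfies \eqref{P3}}\big\}~,
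\qquad g\longmapsto\ev\,(g\otimes\id)~.
\end{equation}

\begin{theo}\label{theo:closed}
There is a unique bimodule structure on $\hom_A(V,W)$ for which $\ev$ is a pairing.
With this structure, currying gives natural bijections
\begin{equation}\label{eqn:closed}
\Hom(Y\otimes_A V,W)\simeq\Pair(Y,V;W)\simeq\Hom\big(Y,\hom_A(V,W)\big)~.
\end{equation}
Thus $\Bim$ is a closed monoidal category.
\end{theo}
\begin{proof}
For $\ev$ to be a pairing, the actions must satisfy
\begin{equation}\label{eqn:actions}
\ev(aL,v)\doteq a\,\ev(L,v)~,\qquad \ev(La,v)\doteq\ev(L,av)~.
\end{equation}
Both right-hand sides satisfy \eqref{P3} in $v$, because the two actions commute on
$W$ and on $V$. So \eqref{eqn:E}, with $Y=A\otimes E$ and $Y=E\otimes A$, provides
unique morphisms obeying \eqref{eqn:actions}. By \eqref{eqn:E} the bimodule axioms
may be tested after evaluation. The two sides of each associativity law have the
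same evaluation, namely $aa'\,\ev(L,v)$, $a\,\ev(L,a'v)$ and $\ev(L,aa'v)$
respectively. Both $1L$ and $L1$ evaluate to $\ev(L,v)$.

Now let $Y$ be a bimodule and let $g$ correspond to $m$ under \eqref{eqn:E}. Then
$g(ay)$ and $a\,g(y)$ evaluate to the two sides of \eqref{P1}, while $g(ya)$ and
$g(y)\,a$ evaluate to the two sides of \eqref{P2}. Hence $g$ is a bimodule morphism
if and only if $m$ is a pairing. Together with \eqref{eqn:tensor} this gives
\eqref{eqn:closed}, naturally in $Y$.

Finally, for bimodule morphisms $f:V'\to V$ and $f':W\to W'$, the pairing
$f'\,\ev\,(\id\otimes f)$ corresponds by \eqref{eqn:ev} to $L\mapsto f'Lf$. So
$\hom_A$ is a functor in the usual way, and \eqref{eqn:closed} is also natural in
$V$ and $W$.
\end{proof}

\begin{rem}
In \cite{BSS1} the actions are defined by internal composition with the curried
left actions of $W$ and $V$. By the definition of internal composition, recalled in
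\eqref{eqn:operations}, they satisfy \eqref{eqn:actions}. They are therefore the
actions constructed here.
\end{rem}

\subsection{Cochain twisting of bimodules}

Every axiom for an algebra, a bimodule or a pairing is either a unit law or an
identity of the form in Lemma~\ref{lem:star}\,(i). By items (i) and (ii) of that
lemma, $A_F=(A,\mu^\star,\eta)$ is an algebra in $\HFM$, and
$V\mapsto V_F=(V,l_V^\star,r_V^\star)$ is a bijection from $A$-bimodules to
$A_F$-bimodules. By naturality of $\star$ the morphisms on the two sides are the
same maps. For the same reasons there is a natural bijection
\begin{equation}\label{eqn:pairtwist}
\Pair(V,W;X)\simeq\Pair(V_F,W_F;X_F)~,\qquad m\longmapsto m^\star~.
\end{equation}

\begin{theo}\label{theo:twist}
The functor $V\mapsto V_F$ is an equivalence $\Bim\to\BimF$ of closed monoidal
categories. More precisely, the maps \eqref{eqn:comparison} induce natural
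isomorphisms of $A_F$-bimodules
\[
\varphi^A:V_F\otimes_{A_F}W_F\longrightarrow(V\otimes_A W)_F~,\qquad
\gamma^A:\hom_{A_F}(V_F,W_F)\longrightarrow\hom_A(V,W)_F~.
\]
The first makes the functor monoidal and the second intertwines the evaluations.
\end{theo}
\begin{proof}
By \eqref{eqn:closed} and \eqref{eqn:pairtwist}, the source and target of each
displayed arrow represent the same functor. Hence there are unique bimodule
isomorphisms with
\[
\varphi^A\,\pi^F=\pi^\star=\pi\,\varphi~,\qquad
\ev^\star\,(\gamma^A\otimes\id)=\ev^F~.
\]
The first equation says that $\varphi^A$ is induced by $\varphi$. The second is also
satisfied by $\gamma$, by Lemma~\ref{lem:star}\,(iii). A morphism $g$ into
$\hom(V,W)$ is determined by $\ev^\star(g\otimes\id)=(\ev\,(g\otimes\id))^\star$, so
$\gamma^A$ is the restriction of $\gamma$. On unit objects we take the identity map.
After precomposition with the quotient maps, the associativity axiom for
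$\varphi^A$ follows from \eqref{eqn:phiF}, and the unit axioms are the definitions
of $l_V^\star$ and $r_V^\star$.
\end{proof}

\section{\label{sec:braiding}Quasitriangularity and braiding}

In this section we establish the braided form of the cycle \eqref{eqn:chain} and
read off the structure of the category of symmetric bimodules.

\subsection{Symmetric bimodules and the six-term cycle}

Let $H$ be \emph{quasitriangular}. This means that it carries an invertible element
$R=R^{(1)}\otimes R^{(2)}$ for which
$\tau_{V,W}(v\otimes w)=(R^{(2)}\ra w)\otimes(R^{(1)}\ra v)$ is a braiding on $\HM$
\cite{Drinfeld,Kassel}, that is, a natural $H$-linear isomorphism with
\begin{equation}\label{eqn:hexagon}
\tau_{U,V\otimes W}=(\id\otimes\tau_{U,W})(\tau_{U,V}\otimes\id)~,\qquad
\tau_{U\otimes V,W}=(\tau_{U,W}\otimes\id)(\id\otimes\tau_{V,W})~.
\end{equation}
Inverting these equations shows that $\tau'_{V,W}=\tau_{W,V}^{-1}$ is a braiding too.

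The algebra $A$ is \emph{braided commutative} if $\mu\,\tau_{A,A}=\mu$. A bimodule $V$
is \emph{symmetric} if $l_V=r_V\,\tau_{A,V}$ and $r_V=l_V\,\tau_{V,A}$. Equivalently,
the \emph{defect}
\[
d_V=l_V-r_V\,\tau_{A,V}:A\otimes V\longrightarrow V
\]
vanishes, and so does its analogue for $\tau'$. The definition is thus unchanged
when $\tau$ and $\tau'$ are exchanged.

\begin{lem}\label{lem:cycle}
Let $V,W,X$ be bimodules and let $m:V\otimes W\to X$ be a morphism of $\HM$. Any five
of the six conditions
\[
\eqref{P1}~,\quad m\,(d_V\otimes\id)=0~,\quad\eqref{P2}~,\quad
m\,(\id\otimes d_W)=0~,\quad\eqref{P3}~,\quad d_X\,(\id\otimes m)=0
\]
imply the remaining one. The same holds with $\tau'$ in place of $\tau$.
\end{lem}
\begin{proof}
Consider the following morphisms $A\otimes V\otimes W\to X$:
\begin{equation}\label{eqn:six}
\begin{aligned}
p_1&=l_X\,(\id\otimes m)~, &
p_2&=m\,(l_V\otimes\id)~,\\
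p_3&=m\,(r_V\otimes\id)\,(\tau_{A,V}\otimes\id)~,\qquad &
p_4&=m\,(\id\otimes l_W)\,(\tau_{A,V}\otimes\id)~,\\
p_5&=m\,(\id\otimes r_W)\,\tau_{A,V\otimes W}~, &
p_6&=r_X\,(m\otimes\id)\,\tau_{A,V\otimes W}~.
\end{aligned}
\end{equation}
As $\tau$ is invertible, equality within the three rows means \eqref{P1},
\eqref{P2} and \eqref{P3} respectively. Between the rows we have
\[
p_2-p_3=m\,(d_V\otimes\id)~,\quad
p_4-p_5=m\,(\id\otimes d_W)\,(\tau_{A,V}\otimes\id)~,\quad
p_1-p_6=d_X\,(\id\otimes m)~,
\]
where the second equation uses \eqref{eqn:hexagon} and the third uses naturality of
$\tau$. So the six conditions are the six links of $p_1=p_2=\dots=p_6=p_1$.
\end{proof}

\subsection{Braided categories of symmetric bimodules}

\begin{theo}\label{theo:braided}
Let $A$ be braided commutative. The full subcategory $\Sym$ of $\Bim$ contains $A$
and is stable under $\otimes_A$ and $\hom_A$, and $\tau$ descends to a braiding
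$\tau^A$ on it. It is therefore a braided closed monoidal category.
\end{theo}
\begin{proof}
The bimodule $A$ is symmetric by assumption. Let $V$ and $W$ be symmetric.
Applied to the pairings $\pi$ and $\ev$, Lemma~\ref{lem:cycle} gives
\[
d_{V\otimes_A W}\,(\id\otimes\pi)=0~,\qquad
\ev\,(d_{\hom_A(V,W)}\otimes\id)=0~.
\]
The first defect vanishes because $\id\otimes\pi$ is surjective, and the second by
\eqref{eqn:E}. The same is true for $\tau'$, so $V\otimes_A W$ and $\hom_A(V,W)$ are
symmetric.

Now put $X=V\otimes_A W$ and $m=\pi$. All six morphisms \eqref{eqn:six} then agree,
for either braiding. The diagonal $p_1=p_4$ for $\tau$ and the diagonal $p_6=p_3$ for
$\tau'$ give
\[
l_X\,(\id\otimes m)=m\,(\id\otimes l_W)(\tau_{A,V}\otimes\id)~,\qquad
r_X\,(m\otimes\id)=m\,(r_V\otimes\id)(\id\otimes\tau_{W,A})~.
\]
Precompose these with $\id\otimes\tau_{W,V}$ and $\tau_{W,V}\otimes\id$ respectively.
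For $n=m\,\tau_{W,V}$ we obtain, by \eqref{eqn:hexagon} and naturality,
\begin{align*}
l_X\,(\id\otimes n)&=m\,(\id\otimes l_W)\,\tau_{A\otimes W,V}=n\,(l_W\otimes\id)~,\\
r_X\,(n\otimes\id)&=m\,(r_V\otimes\id)\,\tau_{W,V\otimes A}=n\,(\id\otimes r_V)~.
\end{align*}
These are \eqref{P1} and \eqref{P3} for $n$. All three defects vanish, so
Lemma~\ref{lem:cycle} supplies \eqref{P2}. By \eqref{eqn:tensor} there is a bimodule
morphism $\tau^A_{W,V}:W\otimes_A V\to V\otimes_A W$ with $\tau^A\,\pi=\pi\,\tau$.
Likewise $\tau'$ descends, and it provides the inverse. Naturality and the
identities \eqref{eqn:hexagon} pass from $\tau$ to $\tau^A$ along the surjective
quotient maps.
\end{proof}

\subsection{Cochain twisting of braidings}

The quasi-Hopf algebra $H_F$ is quasitriangular with $R_F=F_{2,1}\,R\,F^{-1}$
\cite{Drinfeld,Kassel}. This formula says that $\varphi\,\tau^F=\tau\,\varphi$, and
hence
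\begin{equation}\label{eqn:startau}
m^\star\,\tau^F=(m\,\tau)^\star
\end{equation}
for every morphism $m:V\otimes W\to X$ of $\HM$.

\begin{theo}\label{theo:braidedtwist}
If $A$ is braided commutative then so is $A_F$, and the equivalence of
Theorem~\ref{theo:twist} restricts to an equivalence $\Sym\to\SymF$ of braided closed
monoidal categories.
\end{theo}
\begin{proof}
Taking $m=\mu$ in \eqref{eqn:startau} gives the first claim. Taking $m=l_V$ and
$m=r_V$ shows that $V_F$ is symmetric if and only if $V$ is. Taking $m=\pi$ gives
$\varphi^A\,\tau^{A_F}\,\pi^F=\tau^A\,\varphi^A\,\pi^F$, and $\pi^F$ is surjective.
\end{proof}

This completes the proof of (I), (II) and (III).

\subsection{Tensor products of internal homomorphisms}

We finish by recovering the further laws in
\cite[Propositions 5.8, 5.9, 5.13 and 5.20]{BSS1}. In this subsection $\otimes$,
$\hom$, $\ev$ and $\tau$ refer to $\Sym$, so that $A=k$ gives the case of $\HM$. As in
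any braided closed category \cite[Proposition 9.3.13]{Majid}, the morphisms
\begin{align*}
\bullet&:\hom(W,X)\otimes\hom(V,W)\longrightarrow\hom(V,X)~,\\
\boxtimes&:\hom(V,W)\otimes\hom(X,Y)\longrightarrow\hom(V\otimes X,W\otimes Y)
\end{align*}
are defined by their evaluations
\begin{equation}\label{eqn:operations}
\ev\,({\bullet}\otimes\id)=\ev\,(\id\otimes\ev)~,\qquad
\ev\,({\boxtimes}\otimes\id)=(\ev\otimes\ev)\,(\id\otimes\tau\otimes\id)~.
\end{equation}

\begin{cor}
With associators left implicit, including those in the arguments of $\hom$, one has
\[
{\bullet}\,({\bullet}\otimes\id)={\bullet}\,(\id\otimes{\bullet})~,\quad
{\boxtimes}\,({\boxtimes}\otimes\id)={\boxtimes}\,(\id\otimes{\boxtimes})~,\quad
{\bullet}\,({\boxtimes}\otimes{\boxtimes})
={\boxtimes}\,({\bullet}\otimes{\bullet})(\id\otimes\tau\otimes\id)~.
\]
The isomorphisms $\varphi^A$ and $\gamma^A$ identify the operations $\bullet$ and
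$\boxtimes$ for $A_F$ with those for $A$.
\end{cor}
\begin{proof}
We compare evaluations, using \eqref{eqn:operations}, \eqref{eqn:hexagon} and
naturality of $\tau$. Both sides of the first identity give
$\ev\,(\id\otimes\ev)(\id\otimes\id\otimes\ev)$. The other two are evaluated on
products of six factors. Let $\sigma_i$ be the braiding of factors $i$ and $i+1$.
The sides of the second identity give $\sigma_2\sigma_4\sigma_3$ and
$\sigma_4\sigma_2\sigma_3$, followed by $\ev\otimes\ev\otimes\ev$. The sides of the
third give $\sigma_3\sigma_2\sigma_4$ and $\sigma_3\sigma_4\sigma_2$, followed by the
tensor square of $\ev\,(\id\otimes\ev)$. Both identities thus reduce to
$\sigma_2\sigma_4=\sigma_4\sigma_2$, which holds because these maps act on disjoint
factors.

The equations \eqref{eqn:operations} determine $\bullet$ and $\boxtimes$ from the
associators, braidings and evaluations. Theorems~\ref{theo:twist}
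and~\ref{theo:braidedtwist} identify those for $A_F$ with those for $A$, which gives
the last claim.
\end{proof}

\end{document}
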